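\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\C{{\mathbb C}}
\newcommand\cS{{\mathcal S}}
\newcommand\one{{\mathbf 1}}
\newcommand\tra{{\mathrm T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Hadamard matrices of Leung and Momihara]
{A short proof of the Leung--Momihara theorem on Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Momihara constructed Hadamard matrices of orders $4(2v+1)$, $4(3v+1)$,
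$4(5v+1)$ and $8(uv+1)$. Apart from a few sporadic values, $u$ and $v$ are squares of
prime powers $q\equiv1\pmod 4$, or have the form $n^4$ or $9n^4$ with $n$ odd. We give
a short proof of their theorem. The input to the constructions is encoded by two
elements $Y,Z$ of a complex group ring with $Y\overline Y=v+G$ and $Z\overline Z=v-G$,
after which each construction is checked in a few lines. We build these elements
directly from Gauss sums and products of $2\times2$ matrices. The existence theorems
for Menon difference sets and Paley type partial difference sets, which the original
proof quotes, are not needed.
\end{abstract}

\maketitle

\section{Introduction}

We begin with notation. All groups are finite and abelian, and $G$ denotes a group of
order $v$ with neutral element $0$. An element $X$ of $\C[G]$ is also viewed as a
function on $G$, so that $X(x)$ is the coefficient of $x$; products of such elements
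are always taken in the group ring. A subset of $G$ stands for the sum of its
elements, and a scalar stands for that multiple of the identity of the ring. We put
$\overline X(x)=\overline{X(x)}$ and $X^{(-1)}(x)=X(-x)$, and call $X$
\emph{symmetric} if $X^{(-1)}=X$ and \emph{skew} if $X^{(-1)}=-X$. For a second group
$G'$ we regard $\C[G]$ and $\C[G']$ as subrings of $\C[G\times G']$. Thus
$(XX')(x,y)=X(x)X'(y)$ for $X\in\C[G]$ and $X'\in\C[G']$. Finally, we let
$\Omega=\{\pm1\pm i\}$ and define the \emph{norm}
\[
N(A+iB)=AA^{(-1)}+BB^{(-1)}\qquad(A,B\in{\mathbb R}[G]).
\]

\begin{definition}\label{def:family}
Let $\ell=4$ or $8$. A \emph{family of type $H_\ell^\ast$} in $G$ consists of elements
$X_1,\dots,X_{\ell/2}$ of $\C[G]$, with all coefficients in $\Omega$, such that
\[
N(X_1)+\dots+N(X_{\ell/2})=\ell\,(v+1-G).
\]
The family is \emph{symmetric} if every $X_j$ is.
\end{definition}

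The real and imaginary parts of the $X_j$ take the value $-1$ on $\ell$ subsets of
$G$. The displayed equation says that these subsets form a difference family of type
$H_\ell^\ast$ in the sense of \cite{LM}. Classical bordered arrays turn a family of
type $H_4^\ast$, or a symmetric family of type $H_8^\ast$ with $v$ odd, into a
Hadamard matrix of order $\ell(v+1)$; see Lemma~\ref{lem:array}.

\medskip

Leung and Momihara \cite{LM} found four constructions of such families in direct
products. Their proof keeps track of five conditions on four-block difference families
and of an auxiliary partition into eight sets, called a building family. For its input
it quotes the cyclotomic families of Xia and Liu \cite{XL} and Yamada \cite{Ya}, the
Menon difference sets of \cite{Ch,Tu,WX,Xia}, and Polhill's Paley type partial
difference sets \cite{Po}. It must then check that the quoted objects satisfy the extra
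conditions, and that these conditions survive Turyn's composition.

Later work has produced other matrices of order $4(2v+1)$. Leung, Momihara and Xiang
\cite{LMX} treat further squares $v$, and the case $k=2$ of
\cite[Theorem~1.3(b)]{BN} applies when $2v-1$ is a prime power and a suitable weighing
matrix exists. See \cite{EKLO} for a recent survey. We know of no second proof of the
theorem of \cite{LM}, and this suggests the following question.

\begin{problem}
Can the input to the four constructions be described so that the constructions are
transparent and the existence of the input can be proved directly?
\end{problem}

Our answer uses the following notions.

\begin{definition}\label{def:pair}
Two symmetric elements $Y,Z\in\C[G]$ form a \emph{matched pair} if
\begin{itemize}
\item[(m1)] $Y(0)\in\Omega$ and $Z(0)=0$, and for each $x\ne0$ one of $Y(x),Z(x)$ is
$\pm1$ and the other is $\pm i$;
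\item[(m2)] $Y\overline Y=v+G$ and $Z\overline Z=v-G$.
\end{itemize}
A \emph{Paley element} is a symmetric $P\in\Z[G]$ such that $P(0)=0$, $P(x)=\pm1$ for
$x\neq0$, and $P^2=v-G$.
\end{definition}

The constructions then take this form.

\begin{theorem}\label{thm:const}
Suppose that $G$ has a matched pair.
\begin{itemize}
\item[(1)] If $G$ also has a Paley element, then $G\times\Z_2$ and $G\times\Z_3$ have
families of type $H_4^\ast$.
\item[(2)] The group $G\times\Z_5$ has a family of type $H_4^\ast$.
\item[(3)] If $G'$ has a matched pair, then $G\times G'$ has a symmetric family of type
$H_8^\ast$.
\end{itemize}
\end{theorem}

Section~\ref{sec:basic} collects the rules for calculating with matched pairs, and
Section~\ref{sec:const} proves Theorem~\ref{thm:const}. Matched pairs and Paley
elements are constructed in Section~\ref{sec:exist}. In the last section we deduce the
main theorem of \cite{LM}.

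\begin{theorem}[Leung and Momihara {\cite[Theorem~1.9]{LM}}]\label{thm:main}
Put
\begin{gather*}
\Phi_1=\{q^2: q\text{ a prime power},\ q\equiv1\ (\mathrm{mod}\ 4)\},\qquad
\Phi_2=\{n^4,\,9n^4: n\geq1\text{ odd}\},\\
\Phi_3=\{5\},\qquad \Phi_4=\{13,37\}.
\end{gather*}
Hadamard matrices exist in each of the following orders:
\begin{itemize}
\item[(1)] $4(2v+1)$, where $v\in\Phi_1\cup\Phi_2\cup\Phi_3\cup\Phi_4$;
\item[(2)] $4(3v+1)$, where $v\in\Phi_1\cup\Phi_2\cup\Phi_3$;
\item[(3)] $4(5v+1)$, where $v\in\Phi_1\cup\Phi_2\cup\Phi_3$;
\item[(4)] $8(uv+1)$, where $u\in\Phi_1\cup\Phi_2$ and $v\in\Phi_1\cup\Phi_2\cup\Phi_3$.
\end{itemize}
\end{theorem}

The families in Section~\ref{sec:const} are essentially those of \cite{LM}, and the
objects in Section~\ref{sec:exist} are also known in other forms
(Remarks~\ref{rem:dict} and~\ref{rem:credit}). What we contribute is the proof, which
has three main points.
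\begin{itemize}
\item In terms of matched pairs, each construction is a short norm computation.
Building families and the identities attached to them disappear.
\item Turyn's composition becomes multiplication of $2\times2$ matrices. In this form
the extra conditions need no separate check, and the Paley element is the sum of the
two off-diagonal entries.
\item The input of order $q^4$, originally due to Chen for general $q$, comes from two
$\pm1$ eigenvectors of the Paley conference matrix of order $q^2+1$.
\end{itemize}
The only results we quote are the absolute value of a Gauss sum, two classical arrays,
and Paley's Hadamard matrices of orders $108$ and $300$.

\section{Basic properties of matched pairs}\label{sec:basic}

We start with a small case, which is also used in the construction in $G\times\Z_5$.

\begin{example}\label{ex:5}
Let $G=\Z_5$, with generator written as $g$ in the group ring. Put
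\[
Y=G-2-i,\qquad P=g-g^2-g^3+g^4,\qquad Z=iP.
\]
Then $Y(0)=-1-i$ and $Y(x)=1$ for $x\neq0$. Also $Y\overline Y=(G-2)^2+1=5+G$ and
$Z\overline Z=P^2=5-G$. So $(Y,Z)$ is a matched pair and $P$ is a Paley element.
\end{example}

In larger groups we verify (m2) with characters. Write $\chi(X)=\sum_xX(x)\chi(x)$,
and let $\chi_0$ be the trivial character.

\begin{lemma}\label{lem:char}
Let $X\in\C[G]$ be symmetric, with $|\chi(X)|^2=v$ for all $\chi\ne\chi_0$. If
$|\chi_0(X)|^2=2v$, then $X\overline X=v+G$. If $\chi_0(X)=0$, then
$X\overline X=v-G$.
\end{lemma}

\begin{proof}
By symmetry $\chi(X\overline X)=|\chi(X)|^2$, and an element of $\C[G]$ is determined
by its character values.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $U,V\in\C[G]$.
\begin{itemize}
\item[(a)] $N(U+V)+N(U-V)=2N(U)+2N(V)$.
\item[(b)] If $U$ is symmetric, then $N(U)=U\overline U$ and $N(UV)=N(U)N(V)$.
\item[(c)] If $U$ is symmetric and $V$ is skew, then $N(U+V)=N(U)+N(V)$.
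\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (c) we may treat real and imaginary parts separately, and so assume that
$U,V$ are real. Then $N(U\pm V)=N(U)+N(V)\pm(UV^{(-1)}+VU^{(-1)})$, and the bracket
vanishes in case (c). For (b), note that $N(X)$ is the real part of
$X\overline X^{(-1)}$. If $U$ is symmetric, then $U\overline U^{(-1)}=U\overline U$ is
real, and both assertions follow.
\end{proof}

\begin{remark}\label{rem:dict}
Given symmetric subsets $D_0,\dots,D_3$ of $G$, put $A_k=G-2D_k$ and define $Y,Z$ by
$Y+Z=A_0+iA_1$ and $Y-Z=A_2+iA_3$. Then $(Y,Z)$ is a matched pair exactly when the
$D_k$ form what \cite{LM} calls a difference family of type $H$ satisfying (d2).
Likewise, a Paley element is the signed form of a Paley type partial difference set.
Neither translation is used below.
\end{remark}

\section{Constructing families in $G\times G'$ from matched pairs}\label{sec:const}

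Fix a matched pair $(Y,Z)$ in $G$. By (m1), all coefficients of $\pm Y\pm Z$ lie in
$\Omega$. By (m2) and Lemma~\ref{lem:norm}(b), $N(Y)=v+G$ and $N(Z)=v-G$. When $G$ has
a Paley element $P$, we put
\[
L=(1+i)(P+i).
\]
This element is symmetric, its coefficients lie in $\Omega$, and
$N(L)=2(P^2+1)=2(v+1-G)$. When $G'$ is cyclic, $g$ denotes a generator, as in
Example~\ref{ex:5}. We use Lemma~\ref{lem:norm} throughout.

\begin{proposition}\label{prop:2}
Let $G'=\Z_2$, and suppose that $G$ has a Paley element. Then
\[
X_1=(1-g)Y+(1+g)Z,\qquad X_2=(1+ig)L
\]
form a family of type $H_4^\ast$ in $G\times G'$.
\end{proposition}

\begin{proof}
We have $X_1=(Z+Y)+(Z-Y)g$ and $X_2=L+(iL)g$, so all coefficients lie in $\Omega$. Both
elements are symmetric. Since $(1-g)(1+g)=0$, $(1\pm g)^2=2(1\pm g)$ and
$(1+ig)(1-ig)=2$,
\begin{align*}
N(X_1)+N(X_2)&=2(1-g)(v+G)+2(1+g)(v-G)+4(v+1-G)\\
&=4(2v+1-GG').\qedhere
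\end{align*}
\end{proof}

\begin{proposition}\label{prop:3}
Let $G'=\Z_3$, and suppose that $G$ has a Paley element. Put $S=g-g^2$ and $T=g+g^2$.
Then
\[
X_1=L+(SY+TZ),\qquad X_2=L-(SY+TZ)
\]
form a family of type $H_4^\ast$ in $G\times G'$.
\end{proposition}

\begin{proof}
We have $SY+TZ=(Z+Y)g+(Z-Y)g^2$, so all coefficients of $X_1,X_2$ lie in $\Omega$. The
element $SY$ is skew and $TZ$ is symmetric. Since $N(S)=3-G'$ and $N(T)=1+G'$,
\begin{align*}
N(X_1)+N(X_2)&=4(v+1-G)+2(3-G')(v+G)+2(1+G')(v-G)\\
&=4(3v+1-GG').\qedhere
\end{align*}
\end{proof}

The other two constructions rest on the identity
\begin{equation}\label{eq:key}
(u-G')(v+G)+(u+G')(v-G)=2(uv-GG').
\end{equation}

\begin{proposition}\label{prop:5}
Let $G'=\Z_5$. Put $S_\pm=(g-g^4)\pm(g^2-g^3)$ and $T=G'-2-i$. Then the two elements
\[
X_\pm=S_\pm Y+TZ\pm(1+i)
\]
form a family of type $H_4^\ast$ in $G\times G'$.
\end{proposition}

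\begin{proof}
As a polynomial in $g$, the element $X_\pm$ has constant term $(1+i)(\pm1-Z)$, and $g^j$
is multiplied by $Z+Y$ or $Z-Y$ for $1\le j\le4$. So all coefficients lie in $\Omega$.
By Example~\ref{ex:5} we have $N(T)=5+G'$, and
\[
N(S_+)+N(S_-)=2(2-g^2-g^3)+2(2-g-g^4)=2(5-G').
\]
As $S_\pm Y$ is skew and $TZ\pm(1+i)$ is symmetric, \eqref{eq:key} gives
\[
N(X_+)+N(X_-)=2(5-G')(v+G)+2(5+G')(v-G)+4=4(5v+1-GG').\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:u}
Let $(Y',Z')$ be a matched pair in a group $G'$ of order $u$. Then the four elements
\[
ZY'\pm iYZ'\pm(1+i),
\]
with independent signs, form a symmetric family of type $H_8^\ast$ in $G\times G'$.
\end{proposition}

\begin{proof}
Symmetry is clear. Consider the coefficient at $(x,y)$. If $x\ne0$ and $y\ne0$, then
$Z(x)Y'(y)$ and $iY(x)Z'(y)$ are fourth roots of unity whose ratio is $\pm i$, by (m1).
So their sum and difference lie in $\Omega$. If $x=0$ or $y=0$, then exactly one of the
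three terms contributes, and its value lies in $\Omega$. By \eqref{eq:key}, the four
norms add up to
\[
4(v-G)(u+G')+4(v+G)(u-G')+8=8(uv+1-GG').\qedhere
\]
\end{proof}

Together, these four propositions prove Theorem~\ref{thm:const}.

\section{Groups that contain a matched pair and a Paley element}\label{sec:exist}

We need one fact about Gauss sums \cite[Chapter~5]{LN}. Let $\rho$ be a nontrivial
multiplicative character of a finite field $\F$, with $\rho(0)=0$, and let $\psi$ be an
additive character. Then $\sum_t\rho(t)\psi(t)$ is zero if $\psi$ is trivial, and has
absolute value $\sqrt{|\F|}$ otherwise.

Let $r\equiv1\pmod4$ be a prime power and $V=\F_r^2$. By a \emph{line} we mean one of
the $r+1$ subspaces of $V$ of dimension one. Fix a nontrivial additive character $\psi$
of $\F_r$, and put $[x,y]=x_1y_2-x_2y_1$. The characters of $V$ are the maps
$x\mapsto\psi([x,y])$ with $y\in V$, so the character values of $X\in\C[V]$ are the
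numbers
\[
\widehat X(y)=\sum_{x\in V}X(x)\,\psi([x,y]).
\]

\begin{lemma}\label{lem:lines}
Given $(r+1)/2$ lines of $V$, there is a symmetric $a\in\Z[V]$ with $a(0)=1$ and
$\widehat a=ra$, which is $\pm1$ at the nonzero points of these lines and $0$ at all
points outside them.
\end{lemma}

\begin{proof}
Every line $\Lambda$ is symmetric and satisfies $\widehat\Lambda=r\Lambda$. Since
$(r+1)/2$ is odd, we can attach signs with sum $1$ to the given lines. Let $a$ be the
resulting signed sum of lines.
\end{proof}

\begin{proposition}\label{prop:phi1}
If $r\equiv1\pmod 4$ is a prime power, then $(\F_{r^2},+)$ has a matched pair and a
Paley element.
\end{proposition}

\begin{proof}
Identify $\F_{r^2}$ with $V$ as a vector space over $\F_r$. Let $\rho$ be a
multiplicative character of $\F_{r^2}$ of order four, and put $Z(x)=\rho(x)$ and
$P(x)=\rho(x)^2$. These are symmetric because $8$ divides $r^2-1$. Their character
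values are Gauss sums, so $Z\overline Z=P^2=r^2-V$ by Lemma~\ref{lem:char}.

Every element of $\F_r$ is a square in $\F_{r^2}$. Hence on half of the lines $Z$ is
$\pm i$ at all nonzero points, and on the other half it is $\pm1$ at all nonzero points.
Let $a$ and $d$ be given by Lemma~\ref{lem:lines} for the first and the second half,
and put $Y=a+id$. Then (m1) holds. Since $\widehat Y=rY$, Lemma~\ref{lem:char} gives
$Y\overline Y=r^2+V$.
\end{proof}

For the orders in $\Phi_2$ we need a structure that passes to direct products. Let
$\cS$ be the set of the eight $2\times2$ matrices in which one column is zero and the
other has entries $\pm1$. Let $\cS^\tra$ be the set of their transposes.

\begin{definition}
A map $F$ from $G$ to the $2\times2$ integer matrices is a \emph{Turyn function} if,
with $\chi(F)=\sum_x\chi(x)F(x)$,
\begin{itemize}
\item[(t1)] $F(0)=I$, and $F(x)\in\cS$ for $x\neq0$;
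\item[(t2)] $\chi_0(F)=\pm\sqrt v\,I$, and $\chi(F)\in\sqrt v\,\cS^\tra$ for
$\chi\ne\chi_0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:turynpair}
Let $F=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be a Turyn function
on $G$. Then $Y=a+id$ and $Z=b+ic$ form a matched pair, and $P=b+c$ is a Paley element.
\end{lemma}

\begin{proof}
The elements $a,b,c,d\in\Z[G]$ have real character values, so they are symmetric.
Condition (t1) gives (m1) and the required coefficients of $P$. If $\chi\ne\chi_0$,
then by (t2) each of the pairs $\chi(a),\chi(d)$ and $\chi(b),\chi(c)$ consists of $0$
and $\pm\sqrt v$. So $\chi(Y)$, $\chi(Z)$ and $\chi(P)$ have absolute value $\sqrt v$.
Moreover $\chi_0(Y)=\pm(1+i)\sqrt v$ and $\chi_0(Z)=\chi_0(P)=0$. Now apply
Lemma~\ref{lem:char}.
\end{proof}

\begin{lemma}\label{lem:product}
If $F$ and $F'$ are Turyn functions on $G$ and $G'$, then the matrix product
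$(x,y)\mapsto F(x)F'(y)$ is a Turyn function on $G\times G'$.
\end{lemma}

\begin{proof}
If $M,M'\in\cS$, then $M$ maps the nonzero column of $M'$ to a vector with entries
$\pm1$, so $MM'\in\cS$. Thus $\cS$ and $\cS^\tra$ are closed under products, and
clearly under negation. This gives (t1). It also gives (t2), because the value of the
new function at the character $\chi\chi'$ is $\chi(F)\chi'(F')$.
\end{proof}

It remains to find Turyn functions on groups of orders $9$ and $q^4$.

\begin{example}\label{ex:9}
Let $\Lambda_1,\dots,\Lambda_4$ be the subgroups of order $3$ of $\Z_3^2$, and let
$M_1,\dots,M_4$ be the four matrices
\[
\begin{pmatrix}-1&0\\ \pm1&0\end{pmatrix},\qquad
\begin{pmatrix}0&\pm1\\ 0&-1\end{pmatrix}.
\]
They lie in $\cS$ and add up to $-2I$. Put $F(0)=I$, and $F(x)=M_k$ for
$0\neq x\in\Lambda_k$. Then $\chi_0(F)=-3I$. If $\chi$ has kernel $\Lambda_k$, then
\[
\chi(F)=I+2M_k-\sum_{j\ne k}M_j=3(I+M_k)\in3\,\cS^\tra .
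\]
So $F$ is a Turyn function on $\Z_3^2$.
\end{example}

Now let $q$ be any odd prime power and take $r=q^2$. Let $\eta$ be the quadratic
character of $\F_r$, and fix a nonsquare $\nu\in\F_r$. Note that $\eta=1$ on
$\F_q^\ast$, and in particular $\eta(-1)=1$. The vectors $p_z=(1,z)$ for $z\in\F_r$,
together with $p_\infty=(0,1)$, represent the lines of $V$. The Paley conference matrix
is the symmetric matrix $C$ of order $r+1$ with entries $C_{zw}=\eta([p_z,p_w])$. That
is, $C_{zw}=\eta(z-w)$ and $C_{z\infty}=C_{\infty z}=1$ for $z,w\in\F_r$, and
$C_{\infty\infty}=0$.

\begin{lemma}\label{lem:eigen}
There are vectors $f_+,f_-$ with entries $\pm1$ such that $Cf_+=qf_+$ and
$Cf_-=-qf_-$.
\end{lemma}

\begin{proof}
The sum of $\eta$ over $\F_q$ is $q-1$. The other $q-1$ additive cosets of $\F_q$ in
$\F_r$ are permuted transitively by multiplication by $\F_q^\ast$, so $\eta$ has the
same sum over each of them. This sum is $-1$, because $\eta$ sums to zero over $\F_r$.
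Let $h$ be $1$ on $(q+1)/2$ of the $q$ cosets and $-1$ on the others. Summing coset by
coset, we get
\[
\sum_{z\in\F_r}h(z)=q,\qquad \sum_{z\in\F_r}\eta(z-w)h(z)=qh(w)-1\quad(w\in\F_r).
\]
Substituting $\nu z$ for $z$ and $\nu w$ for $w$ gives
$\sum_z\eta(z-w)h(\nu z)=1-qh(\nu w)$. So we may take $f_+(z)=h(z)$, $f_+(\infty)=1$
and $f_-(z)=h(\nu z)$, $f_-(\infty)=-1$.
\end{proof}

\begin{proposition}\label{prop:q4}
For every odd prime power $q$, the group $V=\F_{q^2}^2$ has a Turyn function.
\end{proposition}

\begin{proof}
As $\eta(-1)=1$, the Gauss sum $\sum_t\eta(t)\psi(t)$ is real, so it is $\pm q$.
Replacing $\psi(t)$ by $\psi(\nu t)$ if necessary, we may assume that it is $q$. Then
$\sum_t\eta(t)\psi(st)=q\eta(s)$ for all $s\in\F_r$. For a vector $f$ indexed by
$\F_r\cup\{\infty\}$, define $E_f\in\C[V]$ by $E_f(tp_z)=\eta(t)f(z)$ for $t\in\F_r$.
For $s\in\F_r$ we have
\[
\widehat{E_f}(sp_w)=\sum_zf(z)\sum_t\eta(t)\,\psi(st[p_z,p_w])=q\,\eta(s)\,(Cf)(w).
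\]
In other words, $\widehat{E_f}=qE_{Cf}$.

Put $b=\frac12(E_{f_+}+E_{f_-})$ and $c=\frac12(E_{f_+}-E_{f_-})$, with $f_\pm$ as in
Lemma~\ref{lem:eigen}. Then $\widehat b=rc$, $\widehat c=rb$ and $b(0)=c(0)=0$. Since
$C$ is symmetric, $f_+$ and $f_-$ are orthogonal, so they agree in exactly $(r+1)/2$
places. At the nonzero points of the corresponding lines, $b=\pm1$ and $c=0$. At the
nonzero points of the other lines, $b=0$ and $c=\pm1$. Let $d$ and $a$ be given by
Lemma~\ref{lem:lines} for the former and the latter lines, respectively. Then
\[
F=\begin{pmatrix}a&b\\c&d\end{pmatrix}
\quad\text{satisfies (t1), and}\quad
\widehat F=\begin{pmatrix}ra&rc\\rb&rd\end{pmatrix}=rF^\tra .
\]
Since $r=\sqrt{|V|}$, condition (t2) follows from (t1).
\end{proof}

\begin{theorem}\label{thm:exist}
For each $v\in\Phi_1\cup\Phi_2\cup\Phi_3$, some group of order $v$ has both a matched
pair and a Paley element.
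\end{theorem}

\begin{proof}
For $\Phi_1$ use Proposition~\ref{prop:phi1}, and for $\Phi_3$ use Example~\ref{ex:5}.
Every $v\in\Phi_2$ is a product, possibly empty, of factors $9$ and $q^4$ with $q$ an
odd prime. The trivial group has the Turyn function $F(0)=I$. So some group of order
$v$ has a Turyn function, by Example~\ref{ex:9}, Proposition~\ref{prop:q4} and
Lemma~\ref{lem:product}. Now apply Lemma~\ref{lem:turynpair}.
\end{proof}

\begin{remark}\label{rem:credit}
Proposition~\ref{prop:phi1} is a form of the construction of Xia and Liu \cite{XL},
which Xiang \cite{Xiang} described by lines and half lines. For a Turyn function, the
elements $a\pm b$ and $c\pm d$ are the four blocks of a Menon difference set. Under
this correspondence, Lemma~\ref{lem:product} and Example~\ref{ex:9} are Turyn's
composition and his example \cite{Tu}, and the existence of $P$ for $v\in\Phi_2$ is
Polhill's theorem \cite{Po}. In Proposition~\ref{prop:q4}, the idea of combining two
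halves of a spread with sets of type Q comes from Wilson and Xiang \cite{WX}. The sets
underlying $b$ and $c$ are of the kind found by Chen \cite{Ch} and generalized by
Momihara and Xiang \cite{MX}, where they are verified by a case analysis of character
sums. Lemma~\ref{lem:eigen} is the classical fact that the Paley conference matrix of
order $q^2+1$ can be switched to have constant row sums; compare \cite{Se}.
\end{remark}

\section{Conclusion}

To pass from families to matrices we use the bordering of Wallis and Whiteman
\cite{WW}. We include the standard argument. Here $J$ is an all-one matrix and $\one$
is the all-one column of length $v$.

\begin{lemma}\label{lem:array}
Suppose that $G$ has a family of type $H_\ell^\ast$, where either $\ell=4$, or $\ell=8$,
$v$ is odd and the family is symmetric. Then there is a Hadamard matrix of order
$\ell(v+1)$.
\end{lemma}

\begin{proof}
Represent each real and imaginary part $A$ of a member of the family by the matrix
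$(A(y-x))_{x,y\in G}$. This gives commuting $\pm1$ matrices $A_1,\dots,A_\ell$ with
$\sum_kA_kA_k^\tra=\ell(v+1)I-\ell J$. If $\ell=4$, let $R$ be the permutation matrix
of $x\mapsto-x$, and let $W$ be the Goethals--Seidel array \cite{GS}
\[
\begin{pmatrix}
A_1&A_2R&A_3R&A_4R\\
-A_2R&A_1&A_4^\tra R&-A_3^\tra R\\
-A_3R&-A_4^\tra R&A_1&A_2^\tra R\\
-A_4R&A_3^\tra R&-A_2^\tra R&A_1
\end{pmatrix}.
\]
If $\ell=8$, take an $8\times8$ matrix $O$ with entries among $\pm x_1,\dots,\pm x_8$
such that $OO^\tra=(\sum_kx_k^2)I_8$, for instance the matrix of left multiplication in
the octonions \cite{GeS}. Let $W$ be obtained by substituting the symmetric matrix $A_k$
for $x_k$. In both cases
\[
WW^\tra=I_\ell\otimes\sum_kA_kA_k^\tra=I_\ell\otimes\bigl(\ell(v+1)I-\ell J\bigr).
\]

Within each block of $W$, all row and column sums are equal. Let $\Sigma$ be the
$\ell\times\ell$ matrix of these sums. Multiplying the last equation by
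$I_\ell\otimes\one$ gives $\Sigma\Sigma^\tra=\ell I$. Block multiplication shows that
\[
\begin{pmatrix}B_1&B_2\otimes\one^\tra\\ B_3\otimes\one&W\end{pmatrix}
\]
is a Hadamard matrix whenever $B_1,B_2,B_3$ are Hadamard matrices of order $\ell$ with
$B_1B_3^\tra+B_2\Sigma^\tra=0$.

If $v$ is odd, then $\Sigma$ has odd entries and so is a Hadamard matrix. Take
$(B_1,B_2,B_3)=(-\Sigma,\Sigma,\Sigma)$. If $v$ is even, then $\ell=4$ and $\Sigma$ has
even entries, so $\frac12\Sigma$ is a signed permutation matrix. Let $H$ be a Hadamard
matrix of order $4$ whose first column consists of ones, and let $H'=J-2I$, which is
also a Hadamard matrix of order $4$. Then $\frac12H'H$ is $H$ with its last three
columns negated. Take $(B_1,B_2,B_3)=(-\frac12H'H,\frac12H'\Sigma,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u,v\in\Phi_1\cup\Phi_2\cup\Phi_3$; both are odd. By Theorems~\ref{thm:exist}
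and~\ref{thm:const}, there are families of type $H_4^\ast$ in groups of orders $2v$,
$3v$ and $5v$, and a symmetric family of type $H_8^\ast$ in a group of order $uv$.
Lemma~\ref{lem:array} turns them into Hadamard matrices of orders $4(2v+1)$, $4(3v+1)$,
$4(5v+1)$ and $8(uv+1)$.

Only $v=13$ and $v=37$ in part (1) remain. Paley \cite{Pa} constructed Hadamard
matrices of order $p+1$ for primes $p\equiv3\pmod4$, and of order $2(p+1)$ for primes
$p\equiv1\pmod4$. The two remaining orders are $108=107+1$ and $300=2(149+1)$, so they
are among these.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} T.~Burdette and R.~Nicoar\u{a}, A three-entry approach to real Hadamard
matrices, arXiv:2612.25699.

\bibitem{Ch} Y.~Q.~Chen, On the existence of abelian Hadamard difference sets and a new
family of difference sets, \emph{Finite Fields Appl.} \textbf{3} (1997), 234--256.

\bibitem{EKLO} R.~Egan, I.~S.~Kotsireas, S.~London and P.~\'O~Cath\'ain, Recent progress
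in the construction of Hadamard matrices, arXiv:2610.27175.

\bibitem{GeS} A.~V.~Geramita and J.~Seberry, \emph{Orthogonal Designs: Quadratic Forms
and Hadamard Matrices}, Marcel Dekker, 1979.

\bibitem{GS} J.~M.~Goethals and J.~J.~Seidel, A skew Hadamard matrix of order 36,
\emph{J. Austral. Math. Soc.} \textbf{11} (1970), 343--344.

\bibitem{LM} K.~H.~Leung and K.~Momihara, New constructions of Hadamard matrices,
arXiv:1809.05253.

\bibitem{LMX} K.~H.~Leung, K.~Momihara and Q.~Xiang, A new family of Hadamard matrices
of order $4(2q^2+1)$, arXiv:1907.02623.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge
University Press, 1997.

\bibitem{MX} K.~Momihara and Q.~Xiang, Generalized constructions of Menon--Hadamard
difference sets, arXiv:1905.08470.

\bibitem{Pa} R.~E.~A.~C.~Paley, On orthogonal matrices, \emph{J. Math. and Phys.}
\textbf{12} (1933), 311--320.

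\bibitem{Po} J.~Polhill, Paley partial difference sets in groups of order $n^4$ and
$9n^4$ for any odd $n>1$, \emph{J. Combin. Theory Ser. A} \textbf{117} (2010),
1027--1036.

\bibitem{Se} J.~J.~Seidel, A survey of two-graphs, in: \emph{Colloquio Internazionale
sulle Teorie Combinatorie} (Rome, 1973), Vol.~I, Accad. Naz. Lincei, 1976, 481--511.

\bibitem{Tu} R.~J.~Turyn, A special class of Williamson matrices and difference sets,
\emph{J. Combin. Theory Ser. A} \textbf{36} (1984), 111--115.

\bibitem{WW} J.~Wallis and A.~L.~Whiteman, Some classes of Hadamard matrices with
constant diagonal, \emph{Bull. Austral. Math. Soc.} \textbf{7} (1972), 233--249.

\bibitem{WX} R.~M.~Wilson and Q.~Xiang, Constructions of Hadamard difference sets,
\emph{J. Combin. Theory Ser. A} \textbf{77} (1997), 148--160.

\bibitem{Xia} M.~Y.~Xia, Some infinite classes of special Williamson matrices and
difference sets, \emph{J. Combin. Theory Ser. A} \textbf{61} (1992), 230--242.

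\bibitem{XL} M.~Y.~Xia and G.~Liu, An infinite class of supplementary difference sets
and Williamson matrices, \emph{J. Combin. Theory Ser. A} \textbf{58} (1991), 310--317.

\bibitem{Xiang} Q.~Xiang, Difference families from lines and half lines,
\emph{European J. Combin.} \textbf{19} (1998), 395--400.

\bibitem{Ya} M.~Yamada, Supplementary difference sets and Jacobi sums,
\emph{Discrete Math.} \textbf{103} (1992), 75--90.

\end{thebibliography}

\end{document}
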